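# Dynamic Scaling for Cluster–Cluster Aggregation on the Line with Steep Mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion-limited cluster–cluster aggregation on $\mathbb Z$, where a cluster of size $k$ performs a random walk at rate $D(k)$. We prove:

1. the dynamic scaling hypothesis for every rapidly varying mobility, such as $D(k)=e^{-k^\gamma}$, with convergence of the cluster-size distribution in $L^1$;
2. convergence of the whole configuration to an explicit function of a planar Poisson process, the same for all these mobilities and all i.i.d. initial gaps of finite mean;
3. convergence to the same limit for $D(k)=k^{-\alpha}$, when first $t\to\infty$ and then $\alpha\to\infty$.

We also compute all gap-weighted correlation functions of the limit. We do not prove convergence for a fixed exponent $\alpha\neq0$.

## Preface

Diffusing clusters that stick on contact are expected to forget their initial state and to coarsen in a self-similar way. In one dimension this is well understood when all clusters have the same mobility. We prove it for a class of mobilities that depend on the mass.

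The proof follows the empty sites rather than the particles. Each empty site receives a random level, and the dynamics is realized so that it only moves towards an empty site of lower level. For steep mobilities, finitely many low levels then determine the configuration in any macroscopic window.

## 1. Introduction

### 1.1. The model

Particles occupy sites of $\mathbb Z$, and a *cluster* is a maximal run of occupied sites. A cluster of size $k$ steps left at rate $D(k)$ and right at rate $D(k)$. Clusters that become adjacent stay together.

Number the particles in order, and let $z_j(t)$ be the number of empty sites, or *vacancies*, between particles $j$ and $j+1$. The *gap* $j$ is *open* if $z_j>0$ and *closed* otherwise. Consecutive open gaps $i<j$ enclose a cluster of size $j-i$, whose steps transfer a vacancy between $i$ and $j$. A closed gap stays closed.

**Assumption 1.1 (Setting).** The variables $z_j(0)$ are i.i.d. with mean $\bar z\in(0,\infty)$. The *mobility* $D\colon(0,\infty)\to(0,\infty)$ is continuous and non-increasing, and $\sum_{k\ge1}kD(k)<\infty$.

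This includes Bernoulli initial data of any density in $(0,1)$. Let $L=L(t)$ solve $L^2/D(L)=t$, and let
$$c_k(t):=\mathbb P\big(z_0(t)>0,\ z_1(t)=\dots=z_{k-1}(t)=0,\ z_k(t)>0\big)$$
be the number of clusters of size $k$ per particle. The *dynamic scaling hypothesis* asserts that
$$c_k(t)\approx L^{-2}\,\Phi(k/L),\qquad t\to\infty,$$
for a profile $\Phi$ that does not depend on the initial state.

Cluster–cluster aggregation was introduced by Meakin [14] and by Kolb, Botet and Jullien [9]. The hypothesis goes back to Vicsek and Family [19], and to [15, 8] for mass-dependent mobilities. Constant mobility is exactly solvable in one dimension [18].

For $D(k)=k^{-\alpha}$ with $\alpha>-2$, Berger, Procaccia and Sharon [3] proved that cluster sizes are of order $t^{1/(\alpha+2)}$, and they obtained a scaling limit for $\alpha=0$. Their clusters bond at a blocked move rather than on contact. See [2] for higher dimensions. We know of no published proof of dynamic scaling in one dimension for a non-constant mobility.

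#### 1.1.1. Main difficulties I: no closed equation

For constant $D$, the system is a family of coalescing random walks, and the probabilities of empty intervals solve closed equations. For non-constant $D$, each merger changes the speed of the particles involved, and these equations no longer close.

A steep mobility suggests an extremal rule: the lightest cluster moves until it meets a neighbour. If the neighbour is chosen by a fair coin, this is the paste-all model of Derrida, Godrèche and Yekutieli [4]. Its scaling theory, like that of related models, rests on the independence of the cluster sizes [7, 16, 6]. In the diffusive model the side is decided by a gambler's ruin between the two adjacent gaps. These gaps record the earlier mergers, so the renewal argument is not available.

### 1.2. The priority coalescent

Let $\mathcal P$ be a unit-intensity Poisson process on $\mathbb R\times(0,\infty)$. A point $p=(u_p,\lambda_p)$ has *location* $u_p$ and *level* $\lambda_p$. Write $|p-q|:=|u_p-u_q|$, and $q\prec p$ if $\lambda_q<\lambda_p$.

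At time $r$, whenever two living points are at distance $r$, the lower one kills the higher one. The death times thus solve
$$\tau(p)=\inf\big\{|p-q|:\ q\prec p,\ \tau(q)>|p-q|\big\}.\tag{1.1}$$
Set $\mathcal S_r:=\{p:\tau(p)>r\}$. We call $(\mathcal S_r)_{r>0}$ the *priority coalescent*.

Let $\kappa(p)$ be the point that kills $p$. Let $\pi_r(q)$ be the first point of the sequence $q,\kappa(q),\kappa(\kappa(q)),\dots$ that belongs to $\mathcal S_r$. The *basin* of $p\in\mathcal S_r$ is $B_r(p):=\pi_r^{-1}(p)$, and $\zeta_r(p)$ is the diameter of its set of locations.

**Theorem 1.2 (The limit, see §2 and §4.3).** *Almost surely, (1.1) has a unique solution. Moreover:*

*(i) The locations of $\mathcal S_r$ form a stationary point process, unbounded in both directions, with spacings larger than $r$. It has the law of the locations of $\mathcal S_1$ dilated by $r$.*

*(ii) The expected number, per unit length, of spacings of $\mathcal S_1$ in $dx$ has a density $\Phi(x)$. It vanishes on $(0,1)$ and satisfies*
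$$\varrho:=\int_0^\infty\Phi(x)\,dx\in[\tfrac12,1],\qquad\int_0^\infty x\,\Phi(x)\,dx=1.$$

*(iii) For $k\ge1$ and every continuous compactly supported $f\ge0$ on $\mathbb R^k$,*
$$\mathbb E\sum_{\substack{p_1,\dots,p_k\in\mathcal S_r\\ \text{distinct}}}f(u_{p_1},\dots,u_{p_k})\prod_{i=1}^k\zeta_r(p_i)=\int_{\mathbb R^k}f(u)\prod_{i<j}\mathbf 1_{\{|u_i-u_j|>r\}}\,du.$$

### 1.3. Main results I: dynamic scaling

With $\Phi$ as above and $L=L(t)$, set
$$\Delta_D(t):=\int_0^\infty(1+x)\,\big|L^2c_{\lceil Lx\rceil}(t)-\Phi(x)\big|\,dx.$$

**Theorem 1.3 (Rapid variation, see §4.2).** *Under Assumption 1.1, suppose that $D(ak)/D(k)\to0$ as $k\to\infty$ for every $a>1$. Then $\Delta_D(t)\to0$ as $t\to\infty$.*

For example, if $D(k)=e^{-k^\gamma}$ with $\gamma>0$, the number of clusters per particle is asymptotic to $\varrho\,(\log t)^{-1/\gamma}$. Neither $\varrho$ nor $\Phi$ depends on $\gamma$ or on the initial law.

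**Theorem 1.4 (Power laws, see §4.2).** *For $D_\alpha(k)=k^{-\alpha}$, so that $L=t^{1/(\alpha+2)}$,*
$$\lim_{\alpha\to\infty}\ \limsup_{t\to\infty}\ \Delta_{D_\alpha}(t)=0.$$

### 1.4. Main results II: the whole configuration

Both theorems follow from a statement about a sequence of systems with the same initial law.

**Assumption 1.5 (Steepness).** The mobilities $D_n$ satisfy Assumption 1.1, $L_n\to\infty$, and
$$D_n(r'L_n)/D_n(rL_n)\longrightarrow0\qquad\text{whenever }0<r<r'.$$

Set
$$t_n(r):=\frac{(rL_n)^2}{D_n(rL_n)},\qquad j_n(p):=\lfloor L_nu_p\rfloor.$$
The map $t_n$ is an increasing bijection of $(0,\infty)$. We refer to time $t_n(r)$ as *scale* $r$.

**Theorem 1.6 (Coupling, see §4.1).** *Under Assumption 1.5, the systems can be coupled with $\mathcal P$ so that the following hold for all $r,K>0$.*

*(i) With probability tending to one, the gaps in $[-KL_n,KL_n]$ that are open at scale $r$ are exactly the gaps $j_n(p)$ with $p\in\mathcal S_r$ and $|u_p|\le K$.*

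*(ii) In probability,*
$$\max_{p\in\mathcal S_r,\ |u_p|\le K}\left|\frac{z_{j_n(p)}(t_n(r))}{\bar zL_n}-\zeta_r(p)\right|\longrightarrow0.$$

Thus cluster sizes are the spacings of $\mathcal S_r$, and gap sizes are the widths of the basins. A single coupling serves for all $r$.

#### 1.4.1. Main difficulties II: the small scales

The extremal rule is wrong at early times, and whenever neighbouring clusters have nearly equal sizes. The number of mergers in a macroscopic window diverges, so we cannot require each of them to obey the rule.

We use instead a representation that is exact for every mobility. It adapts the lookdown construction of Donnelly and Kurtz [5]. Random priorities play a similar role in the compulsive gambler process of Aldous, Lanoue and Salez [1]. Only finitely many vacancies then need to be followed, and a covering lemma shows that all other gaps close. The descending chains used to construct the limit are a standard tool for Matérn's hard-core processes and random sequential adsorption [13, 17].

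### 1.5. Outlook

For fixed $\alpha$, Theorem 1.4 confines all limit points to a neighbourhood of $\Phi$ that shrinks as $\alpha\to\infty$. It does not show that they coincide, and we leave this open. The case $\alpha=1$ is closely related to the uniqueness problem for the modified massive Arratia flow [10, 11], which we do not settle either.

## 2. The priority coalescent

### 2.1. Construction

Almost surely, the levels of $\mathcal P$ are distinct, the locations are distinct and dense, and distinct pairs of points have distinct distances. For any fixed $r$, almost surely no distance equals $r$.

A *descending $R$-chain* is a sequence $p_1\succ p_2\succ\cdots$ with $|p_i-p_{i+1}|\le R$. Consider the chains with $k$ points and levels at most $\Lambda$ whose first point is located in $[-K,K]$. By the Mecke formula [12, Ch. 4], their expected number is
$$2K(2R)^{k-1}\Lambda^k/k!\,.\tag{2.1}$$
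The same holds for chains whose last point is located in $[-K,K]$.

Since (2.1) is summable, the set of points reachable from any $p$ by descending $R$-chains is finite. Induction on the level within this set determines $\tau(p)\wedge R$ from (1.1). The definitions are consistent in $R$, so (1.1) has a unique solution with values in $(0,\infty]$.

When $\tau(p)<\infty$, the infimum is attained at a unique point $\kappa(p)$, and $\tau(\kappa(p))>\tau(p)$. Finite death times of distinct points are distinct. The map $\pi_r$ is well defined, because its defining sequence is a descending $r$-chain.

**Lemma 2.1.** *Let $q\prec p$ and $d=|p-q|$.*

*(i) If $\tau(q)\ge d$, then $\tau(q)>d$ and $\tau(p)\le d$.*

*(ii) If $\tau(p),\tau(q)\ge d$, then $\tau(p)=d$ and $\kappa(p)=q$.*

*(iii) The death time of a point is at least its distance to the nearest lower point.*

*Proof.* A finite $\tau(q)$ is the distance from $q$ to a point lower than $q$, so it differs from $d$. All three assertions now follow from (1.1). ∎

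*Proof of Theorem 1.2 (i), (ii).* Stationarity is clear, and the scaling property follows from the invariance of $\mathcal P$ under $(u,\lambda)\mapsto(ru,\lambda/r)$. By Lemma 2.1(i), the spacings exceed $r$. In particular $\varrho\le1$.

A point with no lower point within distance $1$ belongs to $\mathcal S_1$. Hence $\varrho\ge\int_0^\infty e^{-2\lambda}d\lambda=\frac12$, and ergodicity gives points in both directions.

Almost surely no distance lies in a given Lebesgue-null set, so $\Phi$ exists. The spacings tile the line, so $\int x\Phi=1$. ∎

### 2.2. Basins

Write $B_r^\Lambda(p):=\{q\in B_r(p):\lambda_q\le\Lambda\}$.

**Lemma 2.2.** *Almost surely, for every $p\in\mathcal S_r$, the basin $B_r(p)$ consists of all points located in some bounded interval, and*
$$\zeta_r(p)=\lim_{\Lambda\to\infty}\Lambda^{-1}\,|B_r^\Lambda(p)|.$$

*Proof.* We claim that $\pi_r$ preserves the order of locations. The path $s\mapsto\pi_s(q)$ starts at $q$ and has finitely many jumps on $(0,r]$. Each jump goes from some $p'$ to $\kappa(p')$ at time $d=\tau(p')$.

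By Lemma 2.1(i), no point with death time at least $d$ is located strictly between $p'$ and $\kappa(p')$. Two paths jump at the same time only if they already coincide. Hence two paths never cross, which proves the claim.

Each basin therefore lies over an interval. This interval is bounded by the neighbours of $p$ in $\mathcal S_r$. The formula follows from the law of large numbers, applied to all intervals with rational endpoints. ∎

### 2.3. Covering

**Lemma 2.3.** *For every $r>0$, almost surely the open intervals with centre $u_p$ and radius $\tau(p)\wedge r$, $p\in\mathcal P$, cover $\mathbb R$.*

*Proof.* Each location is covered by its own interval. For an integer $\lambda$, the locations of the points of level at most $\lambda$ cut $\mathbb R$ into open *cells*. For large $\lambda$, all cells meeting a given compact set have length at most $r$. There are countably many cells, so it suffices to cover one such cell $(a,b)$, conditionally on the points of level at most $\lambda$.

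The location $w$ of the lowest point in $(a,b)$ is uniform. By Lemma 2.1(iii), its interval has radius at least $(w-a)\wedge(b-w)$. It therefore covers $w$ and the shorter of the two subcells.

Repeat the construction in the longer subcell. This gives nested cells, and all of $(a,b)$ outside the current cell is covered. The relative positions $U_1,U_2,\dots$ of the successive splitting points are i.i.d. and uniform on $(0,1)$.

Almost surely, $U_k\in(0.4,0.5)$ and $U_{k+1}\in(0.5,0.6)$ for some $k$. Rescale the $k$-th cell to $(0,1)$. The first of these two points covers $(0,0.8]$. The second is located at $w'=U_k+U_{k+1}(1-U_k)<0.8$ and covers $(2w'-1,1)\supset[0.6,1)$. Hence the whole cell is covered. ∎

## 3. The lookdown representation

We work with the $n$-th system and write $D=D_n$, $L=L_n$.

### 3.1. Construction

Give each vacancy an independent *level*, uniform on $[0,\bar zL]$. Levels never change. Give each pair of gaps $i<j$ an independent Poisson clock of rate $2D(j-i)$.

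When this clock rings and $i,j$ are consecutive open gaps, pick one vacancy uniformly from each of them. The vacancy with the higher level joins the gap of the other. We call this a *move of length $j-i$*.

Fix a time $t$. The clocks $(i,j)$ with $i\le0<j$ have total rate $2\sum_k kD(k)<\infty$, so with positive probability none rings before $t$. By ergodicity, $\mathbb Z$ splits into finite blocks that do not interact before time $t$. The process is therefore well defined.

**Lemma 3.1 (Exchangeability).** *The numbers $(z_j)$ evolve as the aggregation model. Given the clocks and the history of $(z_j)$ up to time $t$, the levels in the gaps, listed in random order within each gap, are i.i.d. uniform. Given the clocks and the history of $(z_j)$ before a move, the two picked levels are i.i.d. uniform.*

*Proof.* Condition on $z(0)$ and on the clocks. The blocks are then independent, and we argue by induction over the rings in each block.

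Suppose that the lists are i.i.d. before a move. The two picked levels are then i.i.d. and independent of the remaining lists. The move goes in each direction with probability $\frac12$, and its direction is independent of the unordered pair of picked levels. This pair is placed in the receiving gap. Hence, given the direction, the new lists are again i.i.d. ∎

**Lemma 3.2.** *At all times, a vacancy of level $\lambda$ lies in the initial gap of some vacancy of level at most $\lambda$.*

*Proof.* This holds initially. A vacancy only moves to the gap of a lower one, so every move preserves the property. ∎

### 3.2. Heavy and light clusters

**Lemma 3.3 (Heavy clusters).** *Let $0<r<r'$ and $K,\Lambda>0$. With probability tending to one, no move up to scale $r$ has all three of the following properties:*

- *its length is at least $r'L$;*
- *one of its two gaps lies in $[-KL,KL]$;*
- *both picked vacancies have level at most $\Lambda$.*

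*Proof.* At any time, at most $2K/r'+2$ clusters have size at least $r'L$ and an endpoint in $[-KL,KL]$. Each moves at rate at most $2D(r'L)$. By Lemma 3.1, a move picks two levels at most $\Lambda$ with probability $(\Lambda/\bar zL)^2$.

The expected number of moves with all three properties is thus at most
$$\Big(\frac{2K}{r'}+2\Big)\,2D(r'L)\,t_n(r)\,\frac{\Lambda^2}{\bar z^2L^2}=\Big(\frac{4K}{r'}+4\Big)\frac{r^2\Lambda^2}{\bar z^2}\,\frac{D(r'L)}{D(rL)}\longrightarrow0.\qquad\blacksquare$$

**Lemma 3.4 (Light clusters).** *Let $0<r'<r$ and $K>0$. Consider the gaps in $[-KL,KL]$ that are open at scale $r$ and have another open gap within distance $r'L$ at that scale. Their expected number tends to zero.*

*Proof.* Let $A_j(t)$ be the integral over $[0,t]$ of the jump rate of $z_j$. Given $z(0)$, both $z_j$ and $z_j^2-A_j$ are martingales.

For an integer $m\ge1$, let $T$ be the first time that $z_j\ge m$. Then $\mathbb P(T<\infty)\le\bar z/m$. If $z_j(0)<m$, then $z_j^2\le mz_j$ up to time $T$, and otherwise $A_j(T)=0$. Optional stopping gives $\mathbb EA_j(T)\le m\bar z$, whence
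$$\mathbb P\big(A_j(\infty)\ge m^2\big)\le2\bar z/m.\tag{3.1}$$

If $j$ is one of the gaps in the statement, it has been adjacent to a cluster of size at most $r'L$ since time zero. Therefore
$$A_j(t_n(r))\ge2D(r'L)\,t_n(r)=2r^2L^2\,\frac{D(r'L)}{D(rL)}.$$
By Assumption 1.5, we may apply (3.1) with $m=m_n$ and $m_n/L\to\infty$. Summing over the at most $2KL+1$ gaps concludes the proof. ∎

## 4. Convergence

### 4.1. Proof of Theorem 1.6

We divide the proof into five steps.

**Step 1: the coupling.** Fix $\Lambda$. The initial number of vacancies of level at most $\Lambda$ in a given gap has mean $\Lambda/L_n$. By dominated convergence, it is positive with probability $(1+o(1))\Lambda/L_n$. It therefore exceeds one with probability $o(1/L_n)$. When it equals one, the level is uniform on $[0,\Lambda]$.

The same statements hold for the points of $\mathcal P$ in $[j/L_n,(j+1)/L_n)\times(0,\Lambda]$. The two laws thus differ by $o(1/L_n)$ in total variation, for each gap.

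By independence and a diagonal argument, there are $\Lambda_n\to\infty$ and a coupling with the following property. With probability tending to one, the initial gaps and levels of the vacancies with $|j|\le\Lambda_nL_n$ and level at most $\Lambda_n$ are exactly the pairs $(j_n(p),\lambda_p)$, $p\in\mathcal P$, in that range. We identify $p$ with the corresponding vacancy, and sample the rest of each system from its conditional law.

It suffices to prove the theorem along a subsequence of an arbitrary subsequence. By the Borel–Cantelli lemma, we may thus assume that, almost surely, each of the following holds for all large $n$:

- the identification just described;
- the conclusion of Lemma 3.3, for each choice of rational parameters;
- the absence of the gaps counted in Lemma 3.4, for each choice of rational parameters.

Steps 2–4 and the first part of Step 5 concern a fixed outcome with these properties.

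**Step 2: limits of moves.** Fix $p\in\mathcal P$ and $\Lambda>0$. Suppose that, along a subsequence, a move occurs at scale $s_n\to s<\infty$, involves the gap $j_n(p)$, and picks two vacancies of level at most $\Lambda$.

*Claim: along a further subsequence, the other gap is $j_n(q)$ for a fixed $q\ne p$ with $\lambda_q\le\Lambda$ and $|p-q|\le s$. If the move takes the vacancy $p$ out of $j_n(p)$, we may take $q\prec p$.*

By Lemma 3.3, the lengths of these moves, divided by $L_n$, have upper limit at most $s$. By Lemma 3.2, the other gap is the initial gap of a vacancy whose level is at most that of the vacancy picked there. Only finitely many points of $\mathcal P$ are candidates for this vacancy, and the claim follows.

**Step 3: closing times.** Let $\sigma_n(p)$ be the scale at which the gap $j_n(p)$ closes, possibly $\infty$. We show that
$$\sigma_n(p)\longrightarrow\tau(p),\qquad p\in\mathcal P.\tag{4.1}$$
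Fix $R$. We prove that $\sigma_n(p)\wedge R\to\tau(p)\wedge R$ by the induction of §2.1. Thus we assume this for all $q\prec p$ with $|p-q|\le R$.

*Lower bound.* Suppose that $\sigma_n(p)\to s'<\tau(p)\wedge R$ along a subsequence. The vacancy $p$ must leave its gap at some scale $s_n\le\sigma_n(p)$, and we may assume that $s_n\to s\le s'$.

Step 2 gives $q\prec p$ with $d:=|p-q|\le s$, whose gap is open at the time of the move. Hence $\sigma_n(q)\ge s_n$, and the induction hypothesis gives $\tau(q)\ge s\ge d$. By Lemma 2.1(i), $\tau(p)\le d\le s'$, a contradiction.

*Upper bound.* Suppose that $\tau(p)<R$, and let $q=\kappa(p)$. Choose rationals with $\tau(p)<r'<r<\tau(q)\wedge R$. For large $n$, the gap $j_n(q)$ is open at scale $r$ and lies within distance $r'L_n$ of $j_n(p)$. By Lemma 3.4, the gap $j_n(p)$ is then closed. Letting $r\downarrow\tau(p)$ proves (4.1).

**Step 4: no other gap survives.** Fix $r$ and $K$. By Lemma 2.3 and compactness, there are a finite set $F\subset\mathcal P$ and rationals
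$$0<r'_p<r_p<\tau(p)\wedge r,\qquad p\in F,$$
such that the open intervals with centre $u_p$ and radius $r'_p$ cover $[-K,K]$. For large $n$, this remains true with centres $j_n(p)/L_n$.

By (4.1), the gap $j_n(p)$ is open at scale $r_p$. By Lemma 3.4, every other gap within distance $r'_pL_n$ of it is closed at that scale. Hence every gap in $[-KL_n,KL_n]$ that is open at scale $r$ equals $j_n(p)$ for some $p\in F$.

Almost surely, no death time equals $r$ and no location equals $\pm K$. Assertion (i) now follows from (4.1).

**Step 5: gap sizes.** Fix $\Lambda$, and call a vacancy *low* if its level is at most $\Lambda$. Let $N_j$ be the number of low vacancies in the gap $j$ at scale $r$. We first show that, for $p\in\mathcal S_r$ and all large $n$,
$$N_{j_n(p)}=|B_r^\Lambda(p)|.\tag{4.2}$$
If $\lambda_p>\Lambda$, both sides vanish, the left one by Lemma 3.2. Assume therefore that $\lambda_p\le\Lambda$.

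Suppose that, along a subsequence, a low vacancy enters or leaves the gap $j_n(q)$ at a scale $s_n\le r$, where $q\in B_r^\Lambda(p)$. The other picked vacancy is lower, so it is low too. We may assume that $s_n\to s$. By Step 2, we may also assume that the other gap is $j_n(q')$, with $\lambda_{q'}\le\Lambda$ and $d:=|q-q'|\le s$.

Both gaps are open just before the move, so (4.1) gives $\tau(q),\tau(q')\ge d$. By Lemma 2.1(ii), one of these two points kills the other at time $d\le r$. Hence $q'\in B_r^\Lambda(p)$.

The set $B_r^\Lambda(p)$ is finite. Thus, for large $n$, the total number of low vacancies in the gaps $j_n(q)$, $q\in B_r^\Lambda(p)$, is constant up to scale $r$. Initially each of these gaps holds exactly one. At scale $r$, all of them except $j_n(p)$ are closed, by (4.1). This proves (4.2).

By Lemma 3.1, given the history of $(z_j)$, the variable $N_j$ is binomial with parameters $z_j(t_n(r))$ and $\Lambda/(\bar zL_n)$. Since $\mathbb Ez_j(t)=\bar z$,
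$$\mathbb E\sum_{|j|\le KL_n}\left(\frac{N_j}{\Lambda}-\frac{z_j(t_n(r))}{\bar zL_n}\right)^2\le\frac{2K+1/L_n}{\Lambda}.$$
Combine this bound with (4.2) and Lemma 2.2, letting first $n\to\infty$ and then $\Lambda\to\infty$. This proves (ii). ∎

### 4.2. Proofs of Theorems 1.3 and 1.4

We show that, under Assumption 1.5,
$$\Delta_{D_n}(t_n(1))\longrightarrow0.\tag{4.3}$$
Write $L=L_n$, $m=\lfloor L\rfloor$ and $c_k=c_k(t_n(1))$. By stationarity, $mc_k$ is the expected number of clusters of size $k$ whose left gap lies in $\{0,\dots,m-1\}$.

By Theorem 1.6(i), with probability tending to one these clusters correspond exactly to the spacings $(u,u+x)$ of $\mathcal S_1$ with $0\le u<m/L$. Their sizes are then $\lfloor L(u+x)\rfloor-\lfloor Lu\rfloor$.

The number of such spacings is at most $2$. By Lemma 3.4 with $r'=\frac12$, the number of such clusters is at most $3$ plus a variable whose mean tends to zero. The failure of the coupling therefore contributes $o(1)$ to the expectations.

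The pairs $(u,x)$ have intensity $du\,\Phi(x)\,dx$, and
$$\int_0^{m/L}\mathbf 1_{\{\lfloor L(u+x)\rfloor-\lfloor Lu\rfloor=k\}}\,du=\frac mL\,\big(1-|Lx-k|\big)_+.$$
Consequently,
$$\sum_{k\ge1}\left|Lc_k-\int_0^\infty\big(1-|Lx-k|\big)_+\Phi(x)\,dx\right|\longrightarrow0.$$

Multiplied by $L$, the last integral is an average of $\Phi$ over an interval of length $2/L$ centred at $k/L$. As step functions of $k/L$, these averages converge to $\Phi$ in $L^1$. Hence $L^2c_{\lceil Lx\rceil}\to\Phi(x)$ in $L^1(dx)$. Moreover,
$$\int_0^\infty x\,L^2c_{\lceil Lx\rceil}\,dx\le\sum_kkc_k\le1=\int_0^\infty x\,\Phi(x)\,dx.$$
Scheffé's lemma gives convergence with the weight $x$, which proves (4.3).

For Theorem 1.3, apply (4.3) with $D_n=D$ and $L_n=L(t_n)$, for an arbitrary sequence of times $t_n\to\infty$.

If Theorem 1.4 failed, there would be $\alpha_n\to\infty$ and times $t_n$ with $L_n:=t_n^{1/(\alpha_n+2)}\to\infty$ along which $\Delta_{D_{\alpha_n}}(t_n)$ stays bounded away from zero. These sequences satisfy Assumption 1.5, which contradicts (4.3). ∎

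### 4.3. Proof of Theorem 1.2(iii)

Take any sequence of systems satisfying Assumption 1.5. By Lemma 3.1, given the history of $(z_j)$, distinct gaps contain a vacancy of level at most $\Lambda$ independently, with probabilities $1-(1-\Lambda/\bar zL_n)^{z_j}$.

Multiply the resulting identity by $f$ and sum over $k$-tuples of distinct open gaps at scale $r$. Restrict to the event that the open gaps in the relevant window are more than $rL_n/2$ apart. This event depends only on $(z_j)$, it has probability tending to one, and the sums are bounded on it. Theorem 1.6 and (4.2) give, in the limit,
$$\mathbb E\sum f\,\prod_{i=1}^k\big(1-e^{-\Lambda\zeta_r(p_i)}\big)=\mathbb E\sum f\,\prod_{i=1}^k\mathbf 1_{\{\lambda_{p_i}\le\Lambda\}},\tag{4.4}$$
where both sums run over distinct $p_1,\dots,p_k\in\mathcal S_r$.

Divide by $\Lambda^k$ and let $\Lambda\downarrow0$. By monotone convergence, the left-hand side tends to the expectation in Theorem 1.2(iii).

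By the Mecke formula, the right-hand side is the integral of $f(u)$ against the probability that $k$ added points all belong to $\mathcal S_r$. These points have locations $u_i$ and independent uniform levels in $[0,\Lambda]$.

If two of the locations are within distance $r$, this probability is zero. Otherwise it is at least $e^{-2kr\Lambda}$, since all added points survive when no other point of level at most $\Lambda$ lies within distance $r$ of them. Dominated convergence concludes the proof. ∎

## References

[1] D. Aldous, D. Lanoue, J. Salez. The compulsive gambler process. *Electron. J. Probab.* 20, 2015.

[2] N. Berger, E. B. Procaccia, D. Schmid, D. Sharon. Cluster-Cluster model in $\mathbb Z^d$. arXiv:2608.05105, 2026.

[3] N. Berger, E. B. Procaccia, D. Sharon. On one-dimensional cluster-cluster model. Preprint, 2025.

[4] B. Derrida, C. Godrèche, I. Yekutieli. Scale-invariant regimes in one-dimensional models of growing and coalescing droplets. *Phys. Rev. A* 44:6241, 1991.

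[5] P. Donnelly, T. G. Kurtz. A countable representation of the Fleming–Viot measure-valued diffusion. *Ann. Probab.* 24:698–742, 1996.

[6] A. Faggionato, F. Martinelli, C. Roberto, C. Toninelli. Universality in one-dimensional hierarchical coalescence processes. *Ann. Probab.* 40:1377–1435, 2012.

[7] T. Gallay, A. Mielke. Convergence results for a coarsening model using global linearization. *J. Nonlinear Sci.* 13:311–346, 2003.

[8] K. Kang, S. Redner, P. Meakin, F. Leyvraz. Long-time crossover phenomena in coagulation kinetics. *Phys. Rev. A* 33:1171, 1986.

[9] M. Kolb, R. Botet, R. Jullien. Scaling of kinetically growing clusters. *Phys. Rev. Lett.* 51:1123, 1983.

[10] V. Konarovskyi. A system of coalescing heavy diffusion particles on the real line. *Ann. Probab.* 45:3293–3335, 2017.

[11] V. Konarovskyi, M.-K. von Renesse. Modified massive Arratia flow and Wasserstein diffusion. *Comm. Pure Appl. Math.* 72:764–800, 2019.

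[12] G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[13] B. Matérn. *Spatial Variation.* Second edition, Springer, 1986.

[14] P. Meakin. Formation of fractal clusters and networks by irreversible diffusion-limited aggregation. *Phys. Rev. Lett.* 51:1119, 1983.

[15] P. Meakin, T. Vicsek, F. Family. Dynamic cluster-size distribution in cluster-cluster aggregation: effects of cluster diffusivity. *Phys. Rev. B* 31:564, 1985.

[16] G. Menon, B. Niethammer, R. L. Pego. Dynamics and self-similarity in min-driven clustering. *Trans. Amer. Math. Soc.* 362, 2010.

[17] M. D. Penrose. Random parking, sequential adsorption, and the jamming limit. *Comm. Math. Phys.* 218:153–176, 2001.

[18] J. L. Spouge. Exact solutions for a diffusion-reaction process in one dimension. *Phys. Rev. Lett.* 60:871, 1988.

[19] T. Vicsek, F. Family. Dynamic scaling for aggregation of clusters. *Phys. Rev. Lett.* 52:1669, 1984.
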